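\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{{}^{C\!}D_{0+}^{\alpha}}

\begin{document}
\title{Separation of trajectories of fractional differential equations by Abel inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cong and Tuan that solutions of a scalar Caputo equation of order $\alpha\in(0,1)$ with different initial values never meet. The proof applies Abel's inversion formula on an interval ending at the first meeting time. It needs no Mittag-Leffler functions, no regularity theory, no approximation of the solutions and no Lipschitz condition. The same argument gives two-sided bounds for the distance between solutions, and hence the flows generated by scalar equations and by triangular systems.
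\end{abstract}

\section{Introduction}

A fractional differential equation (FDE) has memory: its state at one positive time does not serve as a new initial condition. Uniqueness for the initial value problem therefore does not, by itself, prevent two trajectories from meeting.

Let $\alpha\in(0,1)$, let $J$ be $[0,T]$ or $[0,\infty)$, and let $f:J\times\R^d\to\R^d$ be continuous. We study the Caputo equation
\begin{equation}\label{mainEq}
\D x(t)=f(t,x(t)).
\end{equation}
By a \emph{solution} we mean a continuous $x:J\to\R^d$ for which \eqref{mainEq} holds at every positive $t\in J$.

Diethelm~\cite{Diethelm2008} conjectured that different trajectories stay apart when $d=1$ and $f$ is Lipschitz in $x$. Cong and Tuan~\cite[Theorem 4]{CT} proved this, and pointed out gaps in the earlier arguments of \cite{Diethelm2010,DF}. From this separation theorem they deduced that scalar equations and triangular systems generate two-parameter flows. The proofs of separation that we know rest either on the positivity of a resolvent kernel \cite{CT,FLLX,FL} or on an extremum principle for the fractional derivative. For smooth functions such a principle is an integration by parts. Solutions of \eqref{mainEq} need not be differentiable, however, and the work lies in extending the principle to them \cite{Vainikko,Webb,FLLX}.

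Here is a way around that work. Suppose that the difference $u$ of two solutions starts out positive and first vanishes at $b$. By the equation, the fractional integral $I_{0+}^{1-\alpha}u$ increases on some interval $[a,b]$. The part of this integral that comes from $[0,a]$ decreases there, so the remaining part $I_{a+}^{1-\alpha}u$ increases. Abel's formula then gives $u(b)>0$, a contradiction.

Section~\ref{sec.prelim} fixes the definitions. Section~\ref{sec.separation} proves the separation theorem and compares the argument with earlier ones; the complete proof consists of Lemma~\ref{lem.abel}, Lemma~\ref{lem.positive} and Theorem~\ref{thm.separation}. The later sections recover the other principal results of \cite{CT}. Section~\ref{sec.flow} treats bounds and flows for scalar equations, Section~\ref{sec.triangular} treats triangular systems, and Section~\ref{sec.higher} gives a polynomial example of trajectories that meet in the plane.

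\section{Preliminaries}\label{sec.prelim}

The material of this section is classical; see \cite{Diethelm2010}. For $\beta>0$ and $g\in L^1([a,b])$, the Riemann--Liouville integral is
\[
I_{a+}^{\beta}g(t):=\frac1{\Gamma(\beta)}\int_a^t(t-\tau)^{\beta-1}g(\tau)\,d\tau .
\]
It again belongs to $L^1([a,b])$, and it is continuous if $g$ is. Fubini's theorem and Euler's beta integral give $I_{a+}^{\beta}I_{a+}^{\gamma}=I_{a+}^{\beta+\gamma}$. The Caputo derivative of a continuous function $x$ is defined, componentwise and wherever it exists, by
\begin{equation}\label{eqn.caputo}
\D x(t):=\frac{d}{dt}I_{0+}^{1-\alpha}\big(x-x(0)\big)(t)
=\frac{d}{dt}I_{0+}^{1-\alpha}x(t)-\frac{x(0)\,t^{-\alpha}}{\Gamma(1-\alpha)} .
\end{equation}
For $x\in C^1$ it equals $I_{0+}^{1-\alpha}x'$, because $x-x(0)=I_{0+}^1x'$.

\begin{lemma}[Abel's inversion formula]\label{lem.abel}
If $u,g\in L^1([a,b])$ and $I_{a+}^{1-\alpha}u=I_{a+}^1g$, then $u=I_{a+}^{\alpha}g$ almost everywhere.
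\end{lemma}
\begin{proof}
Apply $I_{a+}^\alpha$ to obtain $I_{a+}^1u=I_{a+}^1I_{a+}^\alpha g$, and differentiate.
\end{proof}

From Section~\ref{sec.flow} on we shall use the Lipschitz condition
\begin{equation}\label{eqn.Lip}
\|f(t,x)-f(t,y)\|\le L(t)\|x-y\|\qquad(t\in J,\ x,y\in\R^d),
\end{equation}
where $L:J\to[0,\infty)$ is continuous and the norm is Euclidean. We write $M_t:=\max_{[0,t]}L$. The next lemma is not needed for separation. Its first part confirms that our solutions are exactly those considered in \cite{CT}.

\begin{lemma}[The initial value problem]\label{lem.ivp}
(i) A continuous function $x$ solves \eqref{mainEq} if and only if $x=x(0)+I_{0+}^\alpha f(\cdot,x(\cdot))$.

(ii) Under \eqref{eqn.Lip}, each $\xi\in\R^d$ is the initial value of exactly one solution $x(\cdot\,;\xi)$, and $x(t;\xi)$ is continuous on $J\times\R^d$.
\end{lemma}
\begin{proof}
(i) Equation \eqref{mainEq} is equivalent to $I_{0+}^{1-\alpha}(x-x(0))=I_{0+}^1f(\cdot,x(\cdot))$. Use Lemma~\ref{lem.abel} in one direction, and apply $I_{0+}^{1-\alpha}$ in the other.

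(ii) Fix a positive $b\in J$, take $\lambda>0$ with $M_b\lambda^{-\alpha}\le\frac12$, and give $C([0,b];\R^d)$ Bielecki's norm $\|x\|_\lambda:=\max_t e^{-\lambda t}\|x(t)\|$. Since $I_{0+}^\alpha e^{\lambda t}\le\lambda^{-\alpha}e^{\lambda t}$, the map $x\mapsto\xi+I_{0+}^\alpha f(\cdot,x(\cdot))$ is a contraction with constant $\frac12$. So it has a unique fixed point, and $\|x(\cdot\,;\xi)-x(\cdot\,;\eta)\|_\lambda\le2\|\xi-\eta\|$. As $b$ is arbitrary, (ii) follows.
\end{proof}

\section{Separation of trajectories of a scalar FDE}\label{sec.separation}

\subsection{Trajectories with different initial values stay apart}

\begin{lemma}[Positivity]\label{lem.positive}
Let $u:J\to\R$ be continuous with $u(0)>0$, and let $\D u$ exist and be continuous on $J\setminus\{0\}$. If $\D u\ge0$ at every zero of $u$, then $u>0$ on $J$.
\end{lemma}
\begin{proof}
Otherwise $u$ has a first zero $b>0$. By \eqref{eqn.caputo},
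\[
\frac{d}{dt}I_{0+}^{1-\alpha}u(t)=\D u(t)+\frac{u(0)\,t^{-\alpha}}{\Gamma(1-\alpha)} .
\]
The right side is continuous for $t>0$ and positive at $b$. Hence it is at least some $c>0$ on an interval $[a,b]$ with $0<a<b$. On this interval put
\begin{equation}\label{eqn.split}
w(t):=I_{a+}^{1-\alpha}u(t)=I_{0+}^{1-\alpha}u(t)-\frac1{\Gamma(1-\alpha)}\int_0^a(t-\tau)^{-\alpha}u(\tau)\,d\tau .
\end{equation}
The last integral is a smooth function of $t>a$, and it decreases because $u>0$ on $[0,a]$. So $w'$ is continuous and $w'\ge c$ on $(a,b]$. Since $u$ is bounded, $w(t)\to0$ as $t\downarrow a$; thus the positive function $w'$ is integrable and $w=I_{a+}^1w'$. By Lemma~\ref{lem.abel},
\[
u(t)=I_{a+}^\alpha w'(t)\ge\frac{c\,(t-a)^\alpha}{\Gamma(1+\alpha)}\qquad\text{for almost every }t\in(a,b).
\]
As $u$ is continuous, this contradicts $u(b)=0$.
\end{proof}

\begin{theorem}[Scalar trajectories keep their order]\label{thm.separation}
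Let $d=1$ and let $f$ be continuous. If $x_1,x_2$ are solutions of \eqref{mainEq} with $x_1(0)<x_2(0)$, then $x_1(t)<x_2(t)$ for all $t\in J$.
\end{theorem}
\begin{proof}
For $u:=x_2-x_1$, the derivative $\D u(t)=f(t,x_2(t))-f(t,x_1(t))$ is continuous and vanishes wherever $u$ does. Apply Lemma~\ref{lem.positive}.
\end{proof}

\begin{remark}
This is \cite[Theorem 4]{CT} without the hypothesis \eqref{eqn.Lip}. For ordinary differential equations continuity of $f$ is not enough, as $x'=-|x|^{1/2}$ shows. The difference comes from the term $u(0)t^{-\alpha}/\Gamma(1-\alpha)$, which disappears at $\alpha=1$.
\end{remark}

\subsection{Discussion of earlier proofs}

Cong and Tuan~\cite{CT} use \eqref{eqn.Lip} to make $f(t,x)+Mx$ monotone in $x$. They then rewrite the equation by variation of constants and apply a comparison principle for integral equations. The signs come from the positivity of the Mittag-Leffler functions $E_\alpha$ and $E_{\alpha,\alpha}$ on the negative axis. This is not visible from their alternating series and is taken from the literature. Feng, Li, Liu and Xu~\cite[Theorem 4.1]{FLLX} use the same resolvent, through a lemma that goes back to Weis~\cite{Weis}. Feng and Li~\cite[Theorem 2.1]{FL} treat completely positive kernels, whose resolvents are nonnegative by definition. We use no resolvent, and the positivity of $E_\alpha$ will come out as a consequence.

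Examining a fractional derivative at a first zero or at an extremum is a well-established idea. See Lakshmikantham and Vatsala~\cite{LV}, Luchko~\cite{Luchko} and, for general kernels, Friesen, Gerhold and Wiedermann~\cite[Appendix B]{FGW}. These results carry regularity assumptions; in \cite{FGW} they are verified by means of a separate smoothness theorem.

For a continuous $u$ with continuous Caputo derivative, Vainikko~\cite{Vainikko} gave the Marchaud representation
\[
\Gamma(1-\alpha)\,\D u(t)=\frac{u(t)-u(0)}{t^\alpha}+\alpha\lim_{\varepsilon\downarrow0}\int_0^{t-\varepsilon}\frac{u(t)-u(\tau)}{(t-\tau)^{1+\alpha}}\,d\tau .
\]
Evaluated at a first zero, it yields Theorem~\ref{thm.separation}, so we do not claim the removal of \eqref{eqn.Lip} as a new fact. On this route the difficulty is in the representation. The natural H\"older exponent of a solution is $\alpha$, which just fails to make the integral absolutely convergent, and one must show that the limit exists and identify it. Webb~\cite{Webb} reports gaps in the proofs of \cite{Vainikko} and proves its most useful parts anew. In \eqref{eqn.split} the kernel is differentiated only away from its singularity, so no such limit occurs.

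The argument closest to ours is the proof of the extremum principle in \cite[Theorem 2.1(iii)]{FLLX}. It also passes to a short interval on which a fractional derivative has a fixed sign. It then concludes from a distributional inequality for the Caputo derivative of $(u-A)^+$, $A\in\R$, which is obtained from a convexity inequality by mollifying both $u$ and the positive part \cite[Lemma 2.1 and Corollary 2.1]{FLLX}. In Lemma~\ref{lem.positive}, identity \eqref{eqn.split} and Abel's formula replace all of these steps. Moving the lower limit of a fractional operator at the price of a memory term is itself a standard device; see, for example, \cite[Section 2.1]{CDV}. Our contribution is the observation that, applied just before the first zero, it proves separation with nothing more than Lemma~\ref{lem.abel}.

\section{A scalar FDE defines a nonlocal dynamical system}\label{sec.flow}

Throughout this section $d=1$ and \eqref{eqn.Lip} holds. We recover \cite[Theorems 6, 8 and 13]{CT}.

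\subsection{Bounds for the distance between solutions}

Let $E_\alpha(z):=\sum_{k\ge0}z^k/\Gamma(\alpha k+1)$, and put $e_\lambda(t):=E_\alpha(\lambda t^\alpha)$ for $\lambda\in\R$. Termwise integration gives $e_\lambda=1+\lambda I_{0+}^\alpha e_\lambda$, that is, $\D e_\lambda=\lambda e_\lambda$ and $e_\lambda(0)=1$. By Lemma~\ref{lem.positive}, $e_\lambda>0$. Thus $E_\alpha$ is positive on $\R$.

\begin{theorem}[Convergence and divergence rates]\label{thm.bounds}
If $v$ is the difference of two solutions of \eqref{mainEq}, then
\[
|v(0)|\,E_\alpha(-M_tt^\alpha)\le|v(t)|\le|v(0)|\,E_\alpha(M_tt^\alpha)\qquad\text{for all }t\in J.
\]
\end{theorem}
\begin{proof}
If $v(0)=0$, then $v=0$ by uniqueness. Otherwise we may assume $v(0)>0$, so that $v>0$ by Theorem~\ref{thm.separation}. Fix $t>0$ and put $M:=M_t$. Then $|\D v|\le Mv$ on $(0,t]$. For $c_1<v(0)<c_2$, the functions $u_1:=v-c_1e_{-M}$ and $u_2:=c_2e_M-v$ are positive at $0$ and satisfy
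\[
\D u_1\ge-Mu_1,\qquad \D u_2\ge Mu_2\qquad\text{on }(0,t].
\]
By Lemma~\ref{lem.positive} on $[0,t]$, both are positive at $t$. Let $c_1,c_2\to v(0)$.
\end{proof}

When $f(t,0)\equiv0$, these bounds apply to each solution itself. Finer estimates are given by Diethelm and Tuan~\cite{DT}.

\subsection{The evolution mappings form a two-parameter flow}

\begin{definition}
A \emph{two-parameter flow} in $\R^d$ is a family of homeomorphisms $\Phi_{s,t}$ of $\R^d$, $s,t\in J$, such that $\Phi_{s,t}(\xi)$ is continuous in $(s,t,\xi)$ and $\Phi_{s,t}\circ\Phi_{r,s}=\Phi_{r,t}$ for all $r,s,t\in J$. The \emph{evolution mappings} of \eqref{mainEq} are $\Phi_{0,t}(\xi):=x(t;\xi)$. The equation \emph{generates a nonlocal dynamical system} if these are bijections and $\Phi_{s,t}:=\Phi_{0,t}\circ\Phi_{0,s}^{-1}$ is a two-parameter flow.
\end{definition}

\begin{theorem}[The flow of a scalar FDE]\label{thm.flow}
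For $d=1$ and under \eqref{eqn.Lip}, equation \eqref{mainEq} generates a nonlocal dynamical system. If $f$ is linear in $x$, then every $\Phi_{s,t}$ is linear.
\end{theorem}
\begin{proof}
Fix $b\in J$ and put $m:=\min_{0\le t\le b}E_\alpha(-M_tt^\alpha)>0$. By Theorem~\ref{thm.bounds},
\begin{equation}\label{eqn.lower}
|\Phi_{0,t}(\xi)-\Phi_{0,t}(\eta)|\ge m|\xi-\eta|\qquad(0\le t\le b).
\end{equation}
The map $\Phi_{0,t}$ is continuous by Lemma~\ref{lem.ivp} and strictly increasing by Theorem~\ref{thm.separation}. By \eqref{eqn.lower} it tends to $\pm\infty$ at $\pm\infty$, so it is a bijection of $\R$.

Let $(s_n,y_n)\to(s,y)$ in $[0,b]\times\R$ and put $\xi:=\Phi_{0,s}^{-1}(y)$. Then
\[
m\,|\Phi_{0,s_n}^{-1}(y_n)-\xi|\le|y_n-\Phi_{0,s_n}(\xi)|\longrightarrow0 .
\]
Hence $\Phi_{s,t}(y)$ is continuous in $(s,t,y)$. The flow identity holds by the definition of $\Phi_{s,t}$, and $\Phi_{t,s}$ is a continuous inverse of $\Phi_{s,t}$. If $f$ is linear in $x$, then $\Phi_{0,t}$ is linear by superposition and uniqueness, and so is $\Phi_{s,t}$.
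\end{proof}

\section{A triangular system defines a nonlocal dynamical system}\label{sec.triangular}

Consider the system
\begin{equation}\label{eqn.triangular}
\D x_i(t)=f_i(t,x_1(t),\dots,x_i(t)),\qquad i=1,\dots,d,
\end{equation}
where each $f_i$ is continuous and $L(t)$-Lipschitz in $(x_1,\dots,x_i)$. Then \eqref{eqn.Lip} holds with $\sqrt d\,L$, so Lemma~\ref{lem.ivp} applies. Linear systems with a continuous triangular matrix are included, after reversing the order of the coordinates if necessary. The following is \cite[Theorem 20]{CT}.

\begin{theorem}[The flow of a triangular system]\label{thm.triangular}
System \eqref{eqn.triangular} generates a nonlocal dynamical system in $\R^d$. If the system is linear, then every $\Phi_{s,t}$ is an invertible linear map.
\end{theorem}
\begin{proof}
The $i$th component $\Phi^i_{0,t}(\xi)$ depends only on $\xi_1,\dots,\xi_i$. Fixing $\xi_1,\dots,\xi_{i-1}$ fixes the functions $x_1,\dots,x_{i-1}$, and the $i$th equation becomes a scalar equation with Lipschitz function $L$. So $\xi_i\mapsto\Phi^i_{0,t}(\xi)$ is a bijection of $\R$. It satisfies \eqref{eqn.lower}, with $m$ independent of $\xi_1,\dots,\xi_{i-1}$. Solving for $\xi_1,\dots,\xi_d$ in turn shows that $\Phi_{0,t}$ is a bijection of $\R^d$.

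Let $(s_n,y^n)\to(s,y)$ in $[0,b]\times\R^d$, and put $\xi^n:=\Phi_{0,s_n}^{-1}(y^n)$ and $\xi:=\Phi_{0,s}^{-1}(y)$. Assume inductively that $\xi_j^n\to\xi_j$ for $j<i$. Then $\eta^n:=(\xi_1^n,\dots,\xi_{i-1}^n,\xi_i,\dots,\xi_d)$ tends to $\xi$, and by Lemma~\ref{lem.ivp}
\[
m\,|\xi_i^n-\xi_i|\le|y_i^n-\Phi^i_{0,s_n}(\eta^n)|\longrightarrow0 .
\]
Thus $\Phi_{0,s}^{-1}(y)$ is continuous in $(s,y)$. The remaining assertions follow as in the proof of Theorem~\ref{thm.flow}.
\end{proof}

\begin{remark}
We used the scalar lower bound only for solutions whose earlier coordinates agree. Proposition 17 of the arXiv version of \cite{CT} asserts it for the Euclidean distance between any two solutions of \eqref{eqn.triangular}, and in that form it fails. Take $f_1=-x_1$ and $f_2=-(x_1+x_2)/\sqrt2$, so that $L=1$, and compare the solution starting at $(1,1)$ with the zero solution. By Lemma~\ref{lem.ivp}(i),
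\[
\frac{\|x(t)\|}{\|x(0)\|}=1-\frac{1+\sqrt2}{2}\cdot\frac{t^\alpha}{\Gamma(1+\alpha)}+o(t^\alpha),
\]
which is less than $E_\alpha(-t^\alpha)$ for small $t>0$.
\end{remark}

\section{Trajectories of a general system can meet}\label{sec.higher}

Cong and Tuan~\cite[Theorem 22]{CT} showed that separation fails for $d\ge2$, using a complex zero of $E_\alpha$. Their example has the additional merit of being autonomous. The following one needs only polynomials.

\begin{theorem}[Separation fails in higher dimensions]
For every $d\ge2$ there is a linear system \eqref{mainEq} on $[0,\infty)$, with continuous coefficients, that has two solutions with different initial values and the same value at $t=1$. Such a system does not generate a nonlocal dynamical system.
\end{theorem}
\begin{proof}
By appending equations $\D x_j=0$ we may assume $d=2$, and we identify $\R^2$ with $\C$. For a polynomial $q$ put
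\[
\ell(q):=q(0)+\alpha\int_0^1(1-\tau)^{-\alpha}q(\tau)\,d\tau .
\]
Let $\mu:=\ell(t)/\ell(1)$ and $\sigma:=\ell((t-\mu)^2)/\ell(1)>0$. The polynomial $q(t):=t-\mu+i\big((t-\mu)^2-\sigma\big)$ has no real zeros, and $\ell(q)=0$.

Put $z(t):=(1-t)q(t)$. Then $\D z(t)=I_{0+}^{1-\alpha}z'(t)=t^{1-\alpha}P(t)$ for a polynomial $P$, and integration by parts gives
\[
\Gamma(1-\alpha)P(1)=\int_0^1(1-\tau)^{-\alpha}z'(\tau)\,d\tau=-\ell(q)=0 .
\]
So $P(t)=(1-t)p(t)$ for a polynomial $p$, and $A(t):=t^{1-\alpha}p(t)/q(t)$ is continuous on $[0,\infty)$. Both $z$ and $0$ solve $\D x=A(t)x$, while $z(0)\ne0$ and $z(1)=0$. In particular, $\Phi_{0,1}$ is not injective.
\end{proof}

\end{document}
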